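# Localization and its instability under changes of the field in electrified random chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an electron in a chain of δ-barriers under a constant electric field $F$. For every bounded sequence of barrier strengths, we prove that there is no localized state at any energy for a dense $G_\delta$ set of fields. For bounded, independent, identically distributed strengths of variance $\sigma^2$, we prove that the spectrum is almost surely pure point at every fixed $F<\sigma^2/2$. The distribution may be bimodal, its mean is arbitrary, and the constant $1/2$ is optimal. A typical sample thus has a complete set of localized states at almost every weak field, and an arbitrarily small change of the field can remove all of them. We also find the multifractal exponents of positive order exactly when the mean vanishes or $F/\pi^2$ is rational.

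---

Disorder traps an electron in one dimension, and the trapped states have exponential tails. A constant electric field works against this, because the electron gains kinetic energy and is scattered less and less. Prigodin [1] and Soukoulis et al. [2] found that the tails become power laws. For random δ-barriers, Delyon, Simon and Souillard [3] proved that the spectrum is pure point in weak fields and continuous in strong ones. Minami [4] located the transition for white noise. The sharpest result for δ-barriers is that of Frank and Larson [5, Theorem 1.3]: for independent strengths of variance $\sigma^2$, the spectrum is pure point if $F<\sigma^2/2$ and singular continuous if $F>\sigma^2/2$. They allow unbounded strengths under moment conditions, but they need the mean to vanish and one strength to have an absolutely continuous law.

Biswas and Thakur [6] examined a binary alloy, which satisfies neither of these two hypotheses. Using the multifractal formalism of Chhabra and Jensen [7], they observed numerically that the width $\Delta_\alpha$ of the singularity spectrum jumps erratically when the field is changed in tiny steps. They concluded that localization is unstable under such changes. The closest rigorous statement we know is the theorem of Gordon [8] and of del Rio, Makarov and Simon [9], by which a rank-one perturbation with generic coupling destroys dense point spectrum. It does not cover the field, which couples to an unbounded operator of infinite rank. The standard proofs of localization for two-valued potentials [10–12] do not apply either, since they rest on exponential growth of transfer matrices.

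In this Letter we prove both the localization and its instability, for a class of chains that includes the binary alloy. The Schrödinger equation is

$$H_F\psi=-\psi''+\sum_{n\in\mathbb Z}V_n\,\delta(x-n)\psi-Fx\psi=E\psi ,\tag{1}$$

with $F>0$ and real $V_n$ satisfying $\sup_n|V_n|<\infty$.

We use the following standard facts (see [5,13]). Equation (1) is limit point at both ends, and on a left half-line its spectrum is discrete. For each real $E$ there is a real solution $\psi(x;F,E)$, unique up to a factor, that decays rapidly at $-\infty$. We normalize it by $\psi(\frac12)^2+\psi'(\frac12)^2=1$ and choose it smooth in $(F,E)$. Then $E$ is an eigenvalue exactly when $\psi\in L^2$. The spectral type of $H_F$ is that of the measure $\mu$ representing the trace of the Weyl matrix at $x=\frac12$.

The multifractal quantities of a state are

$$P_n=\frac{|\psi(n)|^2}{\sum_{j=1}^N|\psi(j)|^2},\qquad \tau_N(q)=-\frac{\log\sum_{n=1}^NP_n^q}{\log N}.\tag{2}$$

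The prescription of [7] amounts to $\alpha=\tau_N'(q)$ and $f=q\alpha-\tau_N(q)$.

**Theorem 1.** *For every bounded real sequence $(V_n)$, the fields $F>0$ for which $H_F$ has no eigenvalue form a dense $G_\delta$ set.*

In the remaining statements the $V_n$ are bounded, independent and identically distributed, with mean $\lambda$ and variance $\sigma^2>0$. We put
$$\Gamma=\frac{\sigma^2}{2F},\qquad \beta=\frac{1+\Gamma}{2}.$$

**Theorem 2.** *For every $F>0$ the spectrum of $H_F$ is almost surely singular. If $F<\sigma^2/2$, it is almost surely pure point, and every eigenfunction satisfies $\int|x|^\nu\psi^2dx<\infty$ for $0\le\nu<\beta-1$.*

**Corollary.** *For almost every sample, $H_F$ is pure point for Lebesgue-almost every $F<\sigma^2/2$, and purely singular continuous for a dense $G_\delta$ set of $F>0$. At fields of the first kind, $\max_nP_n$ has a positive limit as $N\to\infty$ for every eigenstate. At fields of the second kind, it tends to zero at every energy.*

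**Theorem 3.** *Suppose that $\lambda=0$ or $F\in\pi^2\mathbb Q$. Almost surely, for $\mu$-almost every $E$ and all $q>0$,*
$$\lim_{N\to\infty}\tau_N(q)=q(1-\beta)_+-(1-q\beta)_+ .\tag{3}$$
*If moreover $F>\sigma^2/2$, the spectrum is almost surely purely singular continuous.*

So the range of fields in Theorem 2 cannot be enlarged to any interval $(0,F_*)$ with $F_*>\sigma^2/2$, whatever the distribution.

Since $\tau_N$ is concave, its derivative also converges for $q\ne1/\beta$. This gives $(\alpha,f)=(\max(1,\beta),1)$ for $0<q<1/\beta$, and $(\alpha,f)=((1-\beta)_+,0)$ for $q>1/\beta$. Over positive $q$, the width of the singularity spectrum is therefore $\frac12+\frac{\sigma^2}{4F}$.

We begin with the instability. A stronger field packs more nodes into a long segment. We show that along an eigenvalue that persists, no node can enter the segment from the right.

**Proof of Theorem 1.** *Step 1: a continuous branch.* Let $\varphi$ run through a countable dense set of nonzero, real, compactly supported functions in $L^2$. For $j\in\mathbb Z$, let $\mathcal C(j,\varphi)$ be the set of $F>0$ such that
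$$\|\psi(\cdot\,;F,E)-\varphi\|\le\|\varphi\|/100\quad\text{for some }E\in[j,j+1].$$
These sets are closed in $(0,\infty)$ by Fatou's lemma. Their union is the set of fields with an eigenvalue. By Baire's theorem it suffices to show that none of them contains a nondegenerate compact interval $J$. Suppose that one does.

Two functions in the above ball have inner product at least $\|\varphi\|^2/2$. Hence the energy $E=E(F)$ is unique for $F\in J$. Call the eigenfunction $\psi_F$.

Let $0\le\chi\le1$ be a smooth cutoff on the scale $M$, equal to 1 on $[-M,M]\supset\operatorname{supp}\varphi$ and to 0 outside $[-2M,2M]$. The barriers are form bounded with relative bound zero, so (1) gives $\int_{|x|\le2M}\psi_F'^2\le CM$. Therefore
$$\|(H_{F_2}-E(F_1))\chi\psi_{F_1}\|\le C\big(M^{-1/2}+M|F_2-F_1|\big).$$
The function $\chi\psi_{F_1}$ still lies in the ball. Pairing with $\psi_{F_2}$ and taking $M$ of order $|F_2-F_1|^{-2/3}$, we obtain
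$$|E(F_2)-E(F_1)|\le C|F_2-F_1|^{1/3}.\tag{4}$$

*Step 2: counting nodes.* Let $N$ be a half-integer to the right of $\operatorname{supp}\varphi$. Let $\Theta(F)$ be the Prüfer angle of $\psi_F$ at $N$, so that $\cot\Theta=\psi_F'(N)/\psi_F(N)$. It is lifted in the usual way from a continuous choice at $x=\frac12$, and is continuous on $J$.

By Sturm comparison, the cell $(n-1,n]$ contains $\sqrt{Fn}/\pi+O(1)$ zeros. Hence $\Theta(F)=\frac23\sqrt F N^{3/2}+O(N)$. Fix $N$ so large that $\Theta$ is greater at the right end of $J$ than at the left end. Then $\Theta$ has a net increase on some subinterval on which it avoids $\pi\mathbb Z$. We reach a contradiction by showing that $h=\cot\Theta$ is nondecreasing near every $F_0\in J$ with $\sin\Theta(F_0)\ne0$.

Use $U=E+NF$ in place of $E$, and put $p(F,U)=\psi'(N)/\psi(N)$. Then $h(F)=p(F,U(F))$, where $U(F)=E(F)+NF$. The Wronskian identity gives
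$$a:=-\partial_Up=\int_{-\infty}^N\frac{\psi^2\,dx}{\psi(N)^2}>0,\qquad b:=\partial_Fp=\int_{-\infty}^N\frac{(N-x)\psi^2\,dx}{\psi(N)^2}>0.\tag{5}$$
Let $a_0,b_0$ be their values at $(F_0,U(F_0))$. Choose a rectangle around this point on which $a,b$ stay within a factor 2 of $a_0,b_0$. Let $J_0$ be a compact interval, a neighbourhood of $F_0$ in $J$, over which the graph of $U$ stays in the rectangle. By the definition of $\mathcal C(j,\varphi)$,
$$\psi_F(N)^{-2}\int_N^\infty\psi_F^2\le2\epsilon a_0\quad(F\in J_0),\qquad\epsilon=99^{-2}.$$

*Step 3: analyticity in the field.* Let $[F_1,F_2]\subset J_0$. Suppose that $|U-\ell|\le\eta$ on this interval, where $\eta>0$ and $\ell$ is a real nondecreasing affine function. We claim that there are $F_-$ in the first and $F_+$ in the last $1/256$ of the interval with
$$h(F_-)-h(F_+)\le a_0\eta/30.\tag{6}$$

For real $F$ and $\operatorname{Im}z>0$, let $u\in L^2(N,\infty)$ solve (1) with $E=z-NF$ and $u(N)=1$. Put $m(F,z)=u'(N)$. Green's formula and the limit point property give
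$$\operatorname{Im}m=\operatorname{Im}z\int_N^\infty|u|^2,\qquad m-h(F)=\frac{z-U(F)}{\psi_F(N)}\int_N^\infty u\psi_F .$$
Apply the Cauchy–Schwarz inequality and use $\operatorname{Im}m\le|m-h|$. This yields $|m-h|\le2\epsilon a_0|z-U|^2/\operatorname{Im}z$. In particular,
$$|m(F,\ell(F)+i\eta)-h(F)|\le4\epsilon a_0\eta\quad\text{on }[F_1,F_2].\tag{7}$$

Define $m_X$ in the same way, with the condition $u(X)=0$, and allow complex $F$. Green's formula reads
$$\operatorname{Im}\big(\overline{u(N)}u'(N)\big)=\int_N^X\big(\operatorname{Im}z+(x-N)\operatorname{Im}F\big)|u|^2dx.$$
Because $\ell$ is nondecreasing, $g(F)=m_X(F,\ell(F)+i\eta)$ is analytic with positive imaginary part on $\operatorname{Im}F\ge0$. For real $F$, the radii of the Weyl discs are continuous and decrease to zero as $X\to\infty$. By Dini's theorem, $g$ therefore satisfies (7) up to an error that tends to zero uniformly.

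Consider the Herglotz representation of $g$. The affine term and the part of the measure outside $[F_1,F_2]$ give a real nondecreasing function on $(F_1,F_2)$. The remaining contribution to $\operatorname{Re}g$ is the Hilbert transform of $1_{[F_1,F_2]}\operatorname{Im}g$. Its root mean square on the interval is at most $\sup_{[F_1,F_2]}\operatorname{Im}g$.

Since $h$ is real, it is thus within $8\epsilon a_0\eta+o(1)$ of a nondecreasing function in root mean square. Its average over the first $1/256$ of the interval can then exceed its average over the last $1/256$ by at most $2\cdot16\cdot8\epsilon a_0\eta<a_0\eta/30$. This proves (6).

*Step 4: a one-sided Lipschitz bound.* Put $\Lambda=8b_0/a_0$ and $y(F)=U(F)-\Lambda F$. We show that $y$ is nonincreasing on $J_0$.

Otherwise, by (4), the quotient $(y(F_2)-y(F_1))/(F_2-F_1)^{1/4}$ attains a positive maximum at some $F_1<F_2$. Put $Y=y(F_2)-y(F_1)$. For $F=F_1+s(F_2-F_1)$ with $0\le s\le1$, maximality gives
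$$Y\big(1-(1-s)^{1/4}\big)\le y(F)-y(F_1)\le Ys^{1/4}.$$
So Step 3 applies with $\ell\equiv U(F_1)$ and $\eta=Y+\Lambda(F_2-F_1)$. The same inequalities give $y(F_+)-y(F_-)\ge Y/2$. With $\bar a,\bar b$ denoting mean values of (5) along a segment,
$$h(F_-)-h(F_+)=\bar a\,\big(y(F_+)-y(F_-)\big)+(\bar a\Lambda-\bar b)(F_+-F_-)\ge a_0\eta/8.$$
This contradicts (6).

*Step 5: the derivative.* By Step 4, $U$ and $h$ are differentiable almost everywhere in $J_0$. Let $F_1$ be an interior point of differentiability. If $U'(F_1)<0$, then $h'=b-aU'>0$ there. If $U'(F_1)\ge0$, apply Step 3 with the tangent line as $\ell$ and with $\eta=o(F_2-F_1)$. Letting $F_2\downarrow F_1$ in (6) gives $h'(F_1)\ge0$.

By Step 4 and (5), $h(F)+2a_0\Lambda F$ is nondecreasing. Every increment of $h$ is therefore at least the integral of $h'$, which is nonnegative. Thus $h$ is nondecreasing on $J_0$, which is the contradiction required in Step 2. ∎

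We now turn to localization. Fix $F$, and let $E$ range over a bounded open interval $I$. Constants may depend on $F$, $I$, the law of $V_n$ and the exponents $q$ and $t$. The index $l$ is always large. The auxiliary letters of the last proof are free again.

We write (1) as a Poincaré map, using the modified Prüfer variables of [5] (see also [14]). Let $\zeta$ be the Airy solution of $-\zeta''=(Fx+E)\zeta$ with
$$\zeta(x)=(Fx+E)^{-1/4}e^{2i(Fx+E)^{3/2}/(3F)}\big(1+O(x^{-3/2})\big).$$
Then $\operatorname{Im}(\bar\zeta\zeta')=1$. Write $\zeta(n)=\sqrt{w_n}e^{i\phi_n}$, and write a real solution on $(n-1,n)$ as $\operatorname{Im}(\rho_n\zeta)$. The matching conditions at $n$ are
$$\rho_{n+1}=(1+V_nw_nX_n)\rho_n,\qquad X_n\rho=\frac{\rho-e^{-2i\phi_n}\bar\rho}{2i}.\tag{8}$$
Here $X_n$ is real-linear on $\mathbb C=\mathbb R^2$ and $X_n^2=0$, so each step has determinant one.

Block $l$ consists of the sites $l^2\le n<(l+1)^2$. On it, $w_n=\tilde w_n+O(l^{-2})$ and $\phi_n=\tilde\phi_n+O(l^{-1})$, where
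$$\tilde w_n=\frac1{\sqrt F\,l},\qquad\tilde\phi_n=\tfrac23\sqrt F\,n^{3/2}+Ey_n,\qquad y_n=\frac1{\sqrt F}\Big(l+\frac{n-l^2}{2l+1}\Big).\tag{9}$$
Van der Corput's second derivative test gives, for a sum over any subinterval of the block,
$$\Big|\sum_ne^{ij\tilde\phi_n+i\gamma n}\Big|\le C\sqrt l\qquad(j=2,4),\tag{10}$$
uniformly in all real $\gamma$ and all real $E$.

Put $R_l=|\rho_{l^2}|$. Within a block, $|\rho_n|\asymp R_l$ and $\arg\rho_n$ has total variation $O(1)$. Partial summation with (10) gives $\sum_n\sin^2(\phi_n+\arg\rho_n)=l+O(\sqrt l)$. Hence, for any bounded strengths, any real solution and any $q>0$,
$$\sum_{n\text{ in block }l}|\psi(n)|^{2q}\asymp l^{1-q}R_l^{2q},\qquad\int_{l^2}^{(l+1)^2}\psi^2dx\asymp R_l^2 .\tag{11}$$

Let $T_{j,j'}$ be the product of the steps (8) over the blocks $j,\dots,j'-1$. Let $D_{j,j'}$ be the same product with $V_n\equiv\lambda$. Let $\tilde D_{j,j'}$ be $D_{j,j'}$ with (9) in place of $w_n,\phi_n$. A single index denotes one block, and $\|D_l-\tilde D_l\|\le C/l$.

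With $v_n=V_n-\lambda$, the relation $X_n^2=0$ gives
$$T_{j,j'}=D_{j,j'}S_{j,j'},\qquad S_{j,j'}=\prod_n(1+v_nY_n),\qquad Y_n=w_n\mathcal D_n^{-1}X_n\mathcal D_n .\tag{12}$$
Here $\mathcal D_n$ is the deterministic product over the sites from $j^2$ to $n-1$, and later sites stand on the left.

**Lemma 1.** *The matrix $D_l$ and its partial products are within $Cl^{-1/2}$ of rotations. So is $\tilde D_l$, uniformly in $E\in\mathbb R$. Moreover $\mathbb ES_l=1$ and $\mathbb P(\sqrt l\,\|S_l-1\|>s)\le Ce^{-cs^2}$. For fixed real $t$, uniformly in $|u|=1$,*
$$\mathbb E|S_l^{\pm1}u|^{-2t}=1-\Gamma t(1-t)/l+O(l^{-3/2}).\tag{13}$$

*Proof.* In the deterministic recursion with (9), start from a unit vector. Put $\chi_n=\lambda\tilde w_n(n-l^2)/2$ and $\xi_n=e^{i\chi_n}\rho_n$. Then
$$\xi_{n+1}-\xi_n=\tfrac i2\lambda\tilde w_ne^{-2i(\tilde\phi_n-\chi_n)}\bar\xi_n+O(l^{-2}).$$
The total variation of $\xi_n$ is $O(1)$. By (10) and partial summation, $\xi_n$ moves by $O(l^{-1/2})$. Restoring $w_n,\phi_n$ costs $O(1/l)$ for $E\in I$.

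The partial products of $S_l$ form a martingale with increments $O(1/l)$. This gives the mean and, by Azuma's inequality, the tail bound.

Put $\Xi=S_lu/u-1$, with complex division. It equals $\sum v_nY_nu/u$ up to a term of $L^2$ norm $O(1/l)$. With $\theta_n=\tilde\phi_n-\chi_n+\arg u$, the first part of the proof gives
$$\frac{Y_nu}{u}=\frac{\sin2\theta_n-i(1-\cos2\theta_n)}{2\sqrt F\,l}+O(l^{-3/2}).$$
By (10), $\mathbb E(\operatorname{Re}\Xi)^2=\Gamma/(2l)$ and $\mathbb E(\operatorname{Im}\Xi)^2=3\Gamma/(2l)$, up to $O(l^{-3/2})$. Now take the expectation of
$$|1+\Xi|^{-2t}=1-2t\operatorname{Re}\Xi+t(2t+1)(\operatorname{Re}\Xi)^2-t(\operatorname{Im}\Xi)^2+O(|\Xi|^3).$$
The inverse is the reversed product of the factors $1-v_nY_n$, and the same calculation applies. ∎

When $\lambda\ne0$, long products of the $D_l$ depend delicately on the arithmetic of $F$ [5]. We avoid estimating them by working in a space on which they act isometrically. The $L^2$ version of this device is used in [11,15].

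For $0<t\le1$ and functions $g$ on the unit circle with normalized measure, put
$$(\pi_t(T)g)(u)=|Tu|^{-2t}g(Tu/|Tu|),\qquad\mathcal L_{j,j'}=\mathbb E\,\pi_t(T_{j,j'})=\mathcal L_j\cdots\mathcal L_{j'-1}.$$
The map $u\mapsto Tu/|Tu|$ has Jacobian $|Tu|^{-2}$. Hence $\pi_t(T)$ is an isometry of $L^{1/t}$.

The norms of $\mathbb E\pi_t(S_l)$ on $L^\infty$ and $L^1$ are $\sup_u\mathbb E|S_lu|^{-2t}$ and $\sup_u\mathbb E|S_l^{-1}u|^{-2(1-t)}$. By (13), both equal $1-\kappa/l+O(l^{-3/2})$, where $\kappa=\Gamma t(1-t)$. Since $\mathcal L_l=\mathbb E[\pi_t(S_l)]\pi_t(D_l)$, interpolation gives the same bound for $\mathcal L_l$ on $L^{1/t}$. So the function $g_{l,L}(u)=(\mathcal L_{l,L}1)(u)=\mathbb E|T_{l,L}u|^{-2t}$ satisfies
$$\|g_{l,L}\|_1\le C(l/L)^\kappa .\tag{14}$$

This is an average over the initial direction. The direction of $\psi$ is prescribed, and a two-valued distribution provides no density to average it. The next two lemmas remove the average. Write $e_K(e^{i\theta})=e^{iK\theta}$.

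**Lemma 2.** *Let $l\le j<j'\le2l$ and $s=(j'-j)/l$. Suppose that $\|D_{j,i}\|\le4$ for $j\le i\le j'$. Then, for $|K|\le cl$,*
$$\|\mathcal L_{j,j'}e_K\|_\infty\le C\big(e^{-cK^2s}+|K|s+\sqrt s\big).\tag{15}$$
*Also, $\mathcal L_{j,j'}$ has norm at most $C$ on $L^\infty$.*

*Proof.* In (12) there are $O(l^2s)$ factors, and $\|Y_n\|\le C/l$. Independence gives $\mathbb E\|S\|^4\le C$, which proves the last assertion. Orthogonality of martingale increments gives
$$\mathbb E\|S-1\|^2\le Cs,\qquad\mathbb E\Big\|S-1-\sum v_nY_n\Big\|^2\le Cs^2.$$

Write $Tu=(Du)(1+\Xi)$. Replacing $|1+\Xi|^{-2t}$ by 1 costs $O(\sqrt s)$ in expectation. Since $\arg(1+\Xi)=\operatorname{Im}\Xi+O(|\Xi|^2)$, replacing $\arg(1+\Xi)$ by $\sum v_n\gamma_n$ costs $O(|K|s)$, where
$$\gamma_n=\operatorname{Im}\frac{DY_nu}{Du}=\frac{\det(u,Y_nu)}{|Du|^2}=-\frac{\psi_0(n)^2}{|Du|^2}.$$
Here $\psi_0$ is the solution with $V_n\equiv\lambda$ and initial datum $u$.

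We have $|\gamma_n|\le C/l$, and (11) with $q=2$ gives $\sum\gamma_n^2\ge cs$. Finally, $|\mathbb Ee^{ixv_n}|\le e^{-\sigma^2x^2/4}$ for small $|x|$. This gives (15). ∎

**Lemma 3.** *There are $A$ and $l_0$ such that, for $L\ge l\ge l_0$, some trigonometric polynomial $p_l$ of degree at most $2A\sqrt l$ satisfies $\|g_{l,L}-p_l\|_\infty\le C(l/L)^\kappa$.*

*Proof.* Let $\mathcal L_l'$ be $\mathcal L_l$ with the expectation restricted to the event $\|S_l-1\|\le l^{-1/8}$. Since $\|T_l\|\le C$, Lemma 1 shows that $\mathcal L_l-\mathcal L_l'$ has norm at most $Ce^{-cl^{3/4}}$ on $L^\infty$. It also shows that $\mathcal L_l$ has norm at most $1+C_0l^{-1/2}$ there. Hence $\mathcal L_{l,j}$ has norm at most $e^{2C_0\sqrt j}$.

Write $T_l\rho=a\rho+b\bar\rho$ and $z=b/a$. Then $\mathcal L_l'e_K=e_K\omega_K$, where $\omega_K(\theta)$ is the restricted expectation of
$$|a|^{-2t}(a/|a|)^K(1+ze^{-2i\theta})^{K/2-t}(1+\bar ze^{2i\theta})^{-K/2-t}.$$
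On the restricted event $z$ is small. The expression is therefore analytic for $|\operatorname{Im}\theta|\le4\delta\le1$, with modulus at most $Ce^{C\delta|K||z|}$. By Lemma 1, $\sqrt l\,|z|$ has a Gaussian tail, so $|\omega_K|\le Ce^{C\delta^2K^2/l}$ in this strip.

On the real axis, (15) with $s=1/l$ gives $|\omega_K|\le Ce^{-cK^2/l}$, provided that $|K|\le3A\sqrt l$ and $l\ge l_0(A)$. The constants in these two bounds do not depend on $A$ or $\delta$.

Fix $\delta$ small. The three-lines theorem gives $|\omega_K|\le Ce^{-c_1K^2/l}$ on $\operatorname{Im}\theta=\pm2\delta$. Hence
$$\sum_ke^{\delta|k|}|\hat\omega_K(k)|\le C_1e^{-c_1K^2/l}.$$
Now fix $A$ so that $2C_1e^{-c_1A^2}\le\frac14$ and $\delta A\ge2C_0+1$. Introduce the norms
$$\|p\|_{(l)}=\sum_Ke^{\delta(|K|-A\sqrt l)_+}|\hat p(K)|.$$
The weights for $l$ and $l+1$ differ by a factor of at most 2. Treat the modes $|K|>A\sqrt l$ and $|K|\le A\sqrt l$ separately, using $|\hat p(K)|\le\|p\|_1$ for the latter. For $p$ of degree at most $2A\sqrt{l+1}$, this gives an inequality of Lasota–Yorke type:
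$$\|\mathcal L_l'p\|_{(l)}\le\tfrac14\|p\|_{(l+1)}+C\sqrt l\,\|p\|_1 .\tag{16}$$

Put $p_L=1$, and obtain $p_l$ from $\mathcal L'_lp_{l+1}$ by deleting the modes $|K|>2A\sqrt l$. The deleted modes have weight at least $e^{\delta A\sqrt l}$, so
$$\|\mathcal L_lp_{l+1}-p_l\|_\infty\le C\sqrt l\,e^{-\delta A\sqrt l}\|p_{l+1}\|_{(l+1)}.$$
Summing these errors with the bound on $\mathcal L_{l,j}$, we find
$$\|g_{l,L}-p_l\|_\infty\le C\sum_{j=l}^{L-1}\sqrt j\,e^{-\sqrt j}\,\|p_{j+1}\|_{(j+1)}.\tag{17}$$

We prove $\|p_j\|_{(j)}\le C_2\sqrt j\,(j/L)^\kappa$ by downward induction. It holds for $j=L$. Assume it for $j>l$. Then the right side of (17), at $l$ and at $l+1$, is at most $C_2\varepsilon_l(l/L)^\kappa$, where $\varepsilon_l\to0$ independently of $L$ and $C_2$. By (14) and (16),
$$\|p_l\|_{(l)}\le\big(\tfrac12C_2+C+CC_2\varepsilon_l\big)\sqrt l\,(l/L)^\kappa .$$
The induction closes when $C_2$ and $l_0$ are large, and (17) gives the lemma. ∎

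By Lemma 3 and (14), every Fourier coefficient of $p_l$ is $O((l/L)^\kappa)$. Thus $\|g_{l,L}\|_\infty\le C\sqrt l\,(l/L)^\kappa$. From now on $R_l$ refers to the normalized solution $\psi(\cdot\,;F,E)$. Since $R_{l_0}$ is bounded below, we obtain
$$\mathbb ER_L^{-2t}\le CL^{-\Gamma t(1-t)}\qquad(0<t\le1).\tag{18}$$

For $t=1$ we also need to remove the factor $\sqrt l$, on average in $E$. Let $M_l(E)$ be the largest $M\le l$ such that $\|D_{l,j}\|\le2$ for all $l\le j\le l+M$. Lemma 1 gives $M_l\ge1$. The following estimate combines a trace formula of the kind used by Deift and Killip [16] with the Rademacher–Menshov decomposition.

**Lemma 4.** $\int_I\sqrt{l/M_l(E)}\,dE\le C\log^3l$.

*Proof.* Consider the deterministic map with (9), over a stretch of sites on which $y_-\le y_n\le y_+$. Write it as $\rho\mapsto a\rho+b\bar\rho$, so that $|a|^2-|b|^2=1$ for real $E$. Let $a^*,b^*$ be the entire continuations in $E$ of $\bar a,\bar b$. Put
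$$r^+=e^{2iEy_+}b/a^*,\qquad r^-=e^{-2iEy_-}b^*/a^* .$$
Since $y_n$ increases, expanding the product shows that $a^*$ and both numerators are finite sums of multiples of $e^{i\gamma E}$ with $\gamma\ge0$.

If stretch 1 is followed by stretch 2, and $y$ is their common endpoint, matrix multiplication gives
$$a^*=a_1^*a_2^*(1+r_1^+r_2^-),\qquad r^+=r_2^++\frac{e^{2iE(y_+-y)}\,r_1^+}{(a_2^*)^2(1+r_1^+r_2^-)}.\tag{19}$$
For a single site, $a^*$ is a nonzero constant. Induction on the number of sites, with the maximum principle, shows that in the upper half-plane $1/a^*$ is bounded and $\sup|r^\pm|<1$. Therefore $\log|a^*|$ is the Poisson integral of $\log|a|\ge0$.

For a single block with index in $[l,2l]$, Lemma 1 now gives $|r^\pm|\le Cl^{-1/2}$ and $0\le\log|a^*|\le C/l$ throughout the half-plane. Add such blocks one at a time, at $E=i$. The exponential in (19) equals $e^{-2/\sqrt F}<1$, so $|r^+(i)|$ remains $O(l^{-1/2})$. Each block then adds $O(1/l)$ to $\log|a^*(i)|$. Since $|a|=\cosh\log\|\tilde D\|$, we conclude that
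$$\int_I\log\cosh\log\|\tilde D_{j,j'}\|\,dE\le C(j'-j)/l\qquad(l\le j<j'\le2l).$$

Let $M\le l$ and $k=1+\log_2l$. Every interval $[l,j)$ with $j\le l+M$ is a union of at most $k$ dyadic subintervals of $[l,l+M)$, with the dyadic grid based at $l$. All these subintervals together have length at most $kM$. By Chebyshev's inequality, each of them has $\log\|\tilde D\|\le k^{-1}\log\frac32$, outside a set of energies of measure at most $Ck^3M/l$.

Outside that set, $\|\tilde D_{l,j}\|\le\frac32$ for all $j\le l+M$. Since $\|D_i-\tilde D_i\|\le C/l$, it follows that $\|D_{l,j}\|\le\frac32e^{CM/l}$, which is at most 2 if $M\le cl$. Thus
$$|\{E\in I:M_l(E)<M\}|\le C(M/l)\log^3l .$$
For $M>cl$ this bound is trivial. Summing over dyadic $M$ proves the lemma. ∎

**Lemma 5.** *Put $B_l(E)=C\sqrt{l/M_l(E)}\,\log^3l$, with $C$ large. For $L\ge2l$,*
$$\mathbb E\big[R_L^{-2}\mid V_n,\ n<l^2\big]\le B_lR_l^{-2},\qquad\int_IB_l\,dE\le C\log^6l .\tag{20}$$

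*Proof.* Take $t=1$ and $M=M_l(E)$. We must bound $g_{l,L}=\mathcal L_{l,l+M}\,g_{l+M,L}$ by $B_l$. By Lemma 3, $g_{l+M,L}$ is a function of size $O(1)$ plus a polynomial of degree $O(\sqrt l)$ with coefficients $O(1)$. By Lemma 2, $\mathcal L_{l,j}$ has norm $O(1)$ on $L^\infty$ for $j\le l+M$.

The modes with $|K|<\sqrt{l/M}\log l$ therefore contribute $O(\sqrt{l/M}\log l)$. For each other mode, apply (15) to the last $\lceil lK^{-2}\log^2l\rceil\le M$ blocks. This gives $\|\mathcal L_{l,l+M}e_K\|_\infty\le C|K|^{-1}\log^2l$, and these terms sum to $O(\log^3l)$. The integral bound follows from Lemma 4. ∎

We can now pass to the spectral measure. As in the method of Kunz and Souillard [17], we study the energy and the sample jointly.

**Proof of Theorem 2.** We first recall Carmona's formula [18] in the present setting. The trace of the Weyl matrix is $(m_+m_--1)/(m_++m_-)$, where $m_\pm$ are the half-line Weyl functions at $x=\frac12$. Replace $m_+$ by the logarithmic derivative of the solution with $u'(X)=iku(X)$, where $k>0$. By constancy of Wronskians, the resulting Herglotz function has imaginary part $k/(k^2\psi(X)^2+\psi'(X)^2)$ on the real axis. By the limit point property, it converges to the original function as $X\to\infty$. Taking $X=L^2-\frac12$ and $k=\sqrt F L$, we see that $\pi^{-1}R_L^{-2}dE\to\mu$ vaguely.

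Define a measure on pairs of an energy in $I$ and a sample $\omega$ by
$$\mathbf Q(dE,d\omega)=\mu_\omega(dE)\,\mathbb P(d\omega).$$
Let $\mathcal G_l$ be generated by $E$ and the $V_n$ with $n<l^2$. Let $O\subset I$ be open, and let $\mathcal A$ be an event determined by these $V_n$. Vague convergence, Fatou's lemma and (20) give
$$\mathbf Q(O\times\mathcal A)\le\int_O\mathbb E[1_{\mathcal A}B_lR_l^{-2}]\,dE .$$
By outer regularity and the monotone class theorem, this inequality extends to all of $\mathcal G_l$. So on $\mathcal G_l$ the finite measure $\mathbf Q$ has a density $Z_l$ with respect to $dE\,d\mathbb P$, and
$$Z_l\le B_lR_l^{-2}.\tag{21}$$
In particular, Lebesgue-null sets of energies are $\mathbf Q$-null.

The $Z_l$ form a martingale for $dE\,d\mathbb P$. For $0<t<1$, Jensen's inequality then makes $Z_l^{t-1}$ a nonnegative supermartingale for $\mathbf Q$. By (18), (20) and (21),
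$$\int Z_l^{t-1}d\mathbf Q\le\int_IB_l^t\,\mathbb ER_l^{-2t}dE\le Cl^{-\Gamma t(1-t)}\log^6l .$$
Given $0<\Gamma'<\Gamma$, choose $t<1$ with $\Gamma t>\Gamma'$. The maximal inequality gives
$$\mathbf Q\Big(\inf_{j\ge l}Z_j<(2l)^{\Gamma'}\Big)\le Cl^{-(1-t)(\Gamma t-\Gamma')}\log^6l .$$
This is summable over $l=2^i$. Hence, $\mathbf Q$-almost everywhere and for all large $l$,
$$Z_l\ge l^{\Gamma'},\qquad R_l^2\le B_l(E)\,l^{-\Gamma'} .\tag{22}$$

The set where $Z_l\to\infty$ carries $\mathbf Q$. It is null for $dE\,d\mathbb P$, by the martingale convergence theorem. Fubini's theorem shows that $\mu_\omega$ is almost surely singular on $I$.

By (20), $\sum_ll^{-1-\epsilon}B_l(E)<\infty$ for almost every $E$ and every $\epsilon>0$. With (22), this gives $\sum_ll^{2\nu}R_l^2<\infty$ for all $2\nu<\Gamma-1$, $\mathbf Q$-almost everywhere. If $\Gamma>1$, it follows from (11) that almost surely $\mu_\omega$-almost every $E\in I$ is an eigenvalue with the stated moments. Every eigenvalue is an atom of $\mu_\omega$, so none is exceptional. Exhausting $\mathbb R$ by intervals $I$ completes the proof. ∎

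**Proof of the Corollary.** By Theorem 2 and Fubini's theorem, almost every sample has singular spectrum for almost every $F$, and pure point spectrum for almost every $F<\sigma^2/2$. The Weyl functions are continuous in $F$, so $\mu$ is vaguely continuous in $F$. Singular measures form a $G_\delta$ set in the vague topology [19]. The fields with singular spectrum therefore form a dense $G_\delta$ set, which we intersect with that of Theorem 1.

By (11), $\sum_{n\ge1}\psi(n)^2$ is positive, and it is finite exactly when $E$ is an eigenvalue. Also, for $n$ in block $l$, $\psi(n)^2$ is at most $C/l$ times the sum over block $l-1$. These two facts give the assertions about $\max_nP_n$. ∎

**Proof of Theorem 3.** We first check that, for all but countably many $E$,
$$\sup_{j\ge l}\|D_{l,j}\|\to1\qquad(l\to\infty).\tag{23}$$
This is trivial if $\lambda=0$. For $F\in\pi^2\mathbb Q$ it is essentially due to Frank and Larson, and we deduce it from their Theorem 1.4 [5].

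That theorem gives, for each nonzero real solution $\psi_0$ with $V_n\equiv\lambda$, numbers $\mathcal R_l>0$ and $|z_l|=1$ with the following properties. The integral of $\psi_0^2$ between the points $\pi^2(l\pm\frac12)^2/F$ is $(\pi/F)\mathcal R_l^2(1+O(l^{-1/2}))$, and
$$\log(\mathcal R_{l+1}/\mathcal R_l)=\operatorname{Im}(c_lz_l)+\tfrac12\big(|c_l|^2+\operatorname{Re}(c_l^2z_l^2)\big)+O(l^{-5/4}),$$
$$z_{l+1}-z_l=i(c_lz_l^2+\bar c_l)+O(l^{-3/4}),$$
where
$$c_l=\frac{\lambda}{\sqrt{2Fl}}\exp\Big[2i\Big(-\frac{\pi^3l^3}{3F}+\frac{\pi l(E-\lambda)}F+\frac{5\pi}8\Big)\Big].$$

For $F\in\pi^2\mathbb Q$ the cubic factor is periodic in $l$. Outside a countable set of energies, it follows that $d_l=\sum_{j\ge l}c_j=O(l^{-1/2})$. Substituting $c_l=d_l-d_{l+1}$ shows that
$$\log\mathcal R_l+\operatorname{Im}(d_lz_l)+\tfrac12\big(|d_l|^2+\operatorname{Re}(d_l^2z_l^2)\big)$$
has increments $O(l^{-5/4})$. So $\mathcal R_l$ has a positive limit. By Lemma 1, the same integral of $\psi_0^2$ is asymptotic to $(\pi/F)|\rho_n|^2$ for $n$ in its range. Thus $|D_{l_0,l}u|$ has a positive limit for every $u\ne0$. Then $D_{l_0,l}^TD_{l_0,l}$ converges to a positive definite matrix, which proves (23).

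At these energies $M_l=l$ for large $l$. By (22), $R_l^2\le l^{-\Gamma+o(1)}$ holds $\mathbf Q$-almost everywhere.

For a lower bound, take $t>1$. Given a small $\eta>0$, choose $l_1$ so that the supremum in (23) is at most $1+\eta$. Write
$$T_{l_1,L}=D_{l_1,L}\prod_l\big(D_{l_1,l}^{-1}S_lD_{l_1,l}\big).$$
The factors in the product are independent and have mean 1. Each conjugating matrix is within $O(\eta)$ of a rotation. The proof of (13) therefore applies to each factor, with an additional error $O(\eta/l)$. Since $\eta$ is arbitrary,
$$B_l\,\mathbb ER_l^{-2t}\le l^{\Gamma t(t-1)+o(1)}.$$

Given $\Gamma_2>\Gamma_1>\Gamma$, choose $t>1$ with $\Gamma t<\Gamma_1$. Let $I_k$ be the set of $E\in I$ for which $B_l\,\mathbb ER_l^{-2t}\le l^{(t-1)\Gamma_1}$ for all $l\ge k$. These sets exhaust $I$ up to a null set. By (21) and Markov's inequality, for $l\ge k$,
$$\mathbf Q\big(E\in I_k,\ R_l^2<l^{-\Gamma_2}\big)\le|I|\,l^{-(t-1)(\Gamma_2-\Gamma_1)} .$$
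Apply Markov's inequality to the fraction of such $l$ in $[2^i,2^{i+1})$, and then the Borel–Cantelli lemma. It follows that, $\mathbf Q$-almost everywhere, $R_l^2\ge l^{-\Gamma_2}$ for at least half of the indices in every sufficiently late dyadic range.

Inserting both bounds in (11) gives
$$\sum_{n=1}^N|\psi(n)|^{2q}=N^{(1-q\beta)_++o(1)}\qquad(q>0),$$
which is (3). If $\Gamma<1$, the lower bound gives $\sum R_l^2=\infty$, so $\mu_\omega$ has no atoms. It is singular by Theorem 2. ∎

To summarize, the electrified binary alloy is almost surely localized at each field below $\sigma^2/2$, whatever its mean barrier strength. Yet in no sample does even one localized state persist throughout an interval of fields. The sensitivity seen by Biswas and Thakur in a finite-size exponent thus has an exact counterpart in the infinite chain, where the spectral type itself changes within every interval of weak fields.

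Our limits are taken as $N\to\infty$ at fixed $F$, so they do not describe the individual finite-size curves of [6]. We have not treated the moments with $q<0$. For $F=\sigma^2/2$, and for larger fields with $\lambda\neq0$ and $F\notin\pi^2\mathbb Q$, we prove singularity at a given field but do not decide between point and singular continuous spectrum.

**References**

[1] V. N. Prigodin, Sov. Phys. JETP **52**, 1185 (1980).

[2] C. M. Soukoulis, J. V. José, E. N. Economou and P. Sheng, Phys. Rev. Lett. **50**, 764 (1983).

[3] F. Delyon, B. Simon and B. Souillard, Phys. Rev. Lett. **52**, 2187 (1984); Ann. Inst. H. Poincaré Phys. Théor. **42**, 283 (1985).

[4] N. Minami, Ann. Inst. H. Poincaré Phys. Théor. **56**, 307 (1992).

[5] R. L. Frank and S. Larson, Probab. Math. Phys. **3**, 431 (2022); arXiv:2104.10256.

[6] P. Biswas and P. K. Thakur, arXiv:cond-mat/9908472.

[7] A. Chhabra and R. V. Jensen, Phys. Rev. Lett. **62**, 1327 (1989).

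[8] A. Ya. Gordon, Commun. Math. Phys. **164**, 489 (1994).

[9] R. del Rio, N. Makarov and B. Simon, Commun. Math. Phys. **165**, 59 (1994).

[10] R. Carmona, A. Klein and F. Martinelli, Commun. Math. Phys. **108**, 41 (1987).

[11] C. Shubin, R. Vakilian and T. Wolff, Geom. Funct. Anal. **8**, 932 (1998).

[12] A. Gorodetski and V. Kleptsyn, arXiv:2403.15970.

[13] C. Shubin Christ and G. Stolz, J. Math. Anal. Appl. **184**, 491 (1994).

[14] A. Kiselev, Y. Last and B. Simon, Commun. Math. Phys. **194**, 1 (1998).

[15] I. Goldsheid, arXiv:2008.11050.

[16] P. Deift and R. Killip, Commun. Math. Phys. **203**, 341 (1999).

[17] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[18] R. Carmona, J. Funct. Anal. **51**, 229 (1983).

[19] B. Simon, Ann. of Math. **141**, 131 (1995).
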